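\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\R^n}
\newcommand{\Rnl}{\R^{n-1}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\Cb}{C_{\mathrm b}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\fspq}{F^{s,\vec a}_{\vec p,q}}
\newcommand{\supp}{\operatorname{supp}}

\title[An elementary proof of the mixed-norm trace theorems]
{An elementary proof of the trace theorems for\\
Lizorkin--Triebel spaces with mixed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Traces, Besov and Lizorkin--Triebel spaces, anisotropic spaces,
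mixed norms}
\subjclass[2020]{46E35}

\begin{document}

\begin{abstract}
The trace theorems of Johnsen and Sickel for the quasi-homogeneous, mixed-norm
Lizorkin--Triebel spaces $\fspq(\Rn)$ are given a short, self-contained proof.
It treats all coordinate hyperplanes at once, for $0<p_k<\infty$ and
$0<q\le\infty$, and it uses no maximal functions. Right-inverses and higher
order traces are included, and the borderline case left open for $x_n=0$ is
settled. For $x_1=0$ the printed hypothesis for the trace space has $q$ where
$p_1$ is needed; a counterexample shows that a correction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $u$ solves the heat equation in the half-space $x_1>0$, and that $u$,
$\partial_tu$ and $\nabla_x^2u$ are integrable with one exponent in space and
another in time. To find the initial and boundary values that such $u$ can
have, one must restrict a space $F^{2,\vec a}_{\vec p,2}$, with
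$\vec a=(1,\dots,1,2)$, in its outermost and its innermost variable of
integration. The first restriction leads to a Besov space, the second to a
Lizorkin--Triebel space. For the use of this in parabolic problems, see
Weidemaier \cite{Wei} and Denk, Hieber and Pr\"uss \cite{DHP}.

The traces of the general spaces $\fspq(\Rn)$ were found by Berkolaiko
\cite{Ber} for exponents in $]1,\infty[$. Johnsen and Sickel \cite{JS} covered
all $0<p_k<\infty$, $0<q\le\infty$, for the hyperplanes $x_1=0$ and $x_n=0$.
Their proof imports three results: a mixed-norm estimate of Peetre's maximal
function, Bagby's vector-valued maximal inequality \cite{Bag}, and the
Nikol$'$skij inequality for sequences from \cite{JS07}. On this basis they
develop Fourier multiplier theorems and dyadic ball and corona criteria, which
are then applied to each of the two hyperplanes.

The purpose of this note is to obtain their theorems directly from the
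inequalities of H\"older and Minkowski. The starting point is that a function
on $\R$ with spectrum in $[-R,R]$ satisfies, for $0<p<\infty$,
\begin{equation}\label{w-eq}
  |f(0)|^p\le cR\int_\R w(Rt)\,|f(t)|^p\,dt,
  \qquad w(t):=\min(|t|,|t|^{-1}).
\end{equation}
The weight $w$ vanishes at the origin as well as at infinity, so its dyadic
dilates have a bounded sum. Hence, if $f_j$ has spectrum in $[-2^j,2^j]$, mere
addition gives
\[
  \sum_{j}2^{-j}|f_j(0)|^p\le c\int_\R\sup_j|f_j(t)|^p\,dt .
\]
With the other variables as parameters, this is the trace estimate.

There are two further simplifications. The extension operator is arranged so
that its terms \emph{are} the Littlewood--Paley blocks of the extension. Its
norm is then estimated from the definition, again by means of $w$, and no
corona criterion is needed. Secondly, a vector-valued convolution estimate is
required at one place only, namely to identify the range of the trace, and it
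has a direct proof (Lemma~\ref{conv-lem}).

Section~\ref{main-sect} states the theorems and compares them with those of
\cite{JS}; one hypothesis there has to be corrected.
Section~\ref{tool-sect} contains the definitions and the inequalities, from
which the theorems are read off in Section~\ref{prf-sect}.
Section~\ref{final-sect} adds two remarks on the range.

\section{Traces on the coordinate hyperplanes}\label{main-sect}

\subsection{The main theorems}
Throughout $n\ge2$, $\vec a,\vec p\in\,]0,\infty[^n$, $0<q\le\infty$ and
$s\in\R$. We fix $m\in\{1,\dots,n\}$ and write $x=(x',x_m,x'')$, and likewise
for $\vec a$ and $\vec p$. The coordinates of $y=(x',x'')\in\Rnl$ keep their
labels $k\ne m$. For $u\in C(\R_{x_m},\cd'(\Rnl))\subset\cd'(\Rn)$ the value
at $x_m=z$ is denoted by $u[z]$, and the trace is $\gamma_{0,m}u=u[0]$. To say
that $\gamma_{0,m}$ acts on a space includes that the space consists of such
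$u$. We set $r_k=\max(1,p_k)$, $\vec r=(r_k)_{k\ne m}$ and
\begin{equation}\label{sigma-eq}
  \sigma=s-\frac{a_m}{p_m},\quad
  \sigma_0=\sum_{k\ne m}\Big(\frac{a_k}{p_k}-a_k\Big)_+,\quad
  \sigma_1=\sum_{k\ne m}\Big(\frac{a_k}{\min(1,p_1,\dots,p_k)}-a_k\Big).
\end{equation}
Note that $\sigma_0\le\sigma_1$. The first theorem says when the trace exists.

\begin{thm}\label{exist-thm}
The following are equivalent:
\begin{itemize}
\item[\rm(i)] either $\sigma>\sigma_0$; or $\sigma=\sigma_0$ and $p_m\le1$; or
  $\sigma=\sigma_0$ and $p_k<1$ for some $k>m$;
\item[\rm(ii)] $\gamma_{0,m}$ is continuous from $\fspq(\Rn)$ to $\cd'(\Rnl)$;
\item[\rm(iii)] $\fspq(\Rn)\hookrightarrow\Cb(\R_{x_m},L_{\vec r}(\Rnl))$.
\end{itemize}
\end{thm}

To describe the range, replace the integration over $x_m$ in the norm of
$L_{\vec p}$ by a summation. For sequences $(v_j)_{j\ge0}$ of functions on
$\Rnl$ this gives
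\begin{equation}\label{X-eq}
  \|(v_j)\|_X=\Big\|\Big(\sum_{j=0}^\infty
  \|v_j(\cdot,x'')\|_{p'}^{p_m}\Big)^{1/p_m}\Big\|_{p''}.
\end{equation}
With the Littlewood--Paley decomposition $1=\sum\varphi_j$ of
Section~\ref{not-ssect}, let $T^\sigma$ consist of the $v\in\cs'(\Rnl)$ for
which $\|v\|_{T^\sigma}:=\|(2^{j\sigma}\varphi_j(D)v)\|_X$ is finite. By the
very definitions,
\begin{equation}\label{T-eq}
  T^\sigma=F^{\sigma,a''}_{p'',p_1}(\Rnl)\ \text{ for }m=1,\qquad
  T^\sigma=B^{\sigma,a'}_{p',p_n}(\Rnl)\ \text{ for }m=n.
\end{equation}

\begin{thm}\label{range-thm}
For $\sigma>\sigma_1$ the trace $\gamma_{0,m}$ maps $\fspq(\Rn)$ boundedly
onto $T^\sigma$.
\end{thm}

The surjectivity comes from a right-inverse that does not depend on $s$,
$\vec p$ or $q$.

\begin{thm}\label{K-thm}
There is a continuous linear map $K\colon\cs'(\Rnl)\to\cs'(\Rn)$, with range
in $\Cb(\R_{x_m},\cs'(\Rnl))$, such that $\gamma_{0,m}Kv=v$ for all $v$. It is
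bounded $T^\sigma\to\fspq(\Rn)$ for all $s$, $\vec p$ and $q$.
\end{thm}

\begin{cor}\label{high-cor}
Let $M\in\N_0$ and $\sigma>\sigma_1+Ma_m$. Then
$u\mapsto(\gamma_{0,m}\partial_m^\nu u)_{\nu=0}^M$ maps $\fspq(\Rn)$
boundedly onto $\prod_{\nu=0}^MT^{\sigma-\nu a_m}$. This operator has a
continuous linear right-inverse $\cs'(\Rnl)^{M+1}\to\cs'(\Rn)$, which is
bounded between the spaces just mentioned.
\end{cor}

\subsection{Remarks on the borderlines}
For $m=1$ and $m=n$, Theorem~\ref{exist-thm} gives Theorems~2.1 and 2.4 of
\cite{JS}. It also decides the case left open there: if $m=n$,
$\sigma=\sigma_0>0$ and $p_n>1$, the trace is not continuous.
Theorem~\ref{range-thm} for $m=n$ is \cite[Thm.~2.5]{JS}, and
Theorem~\ref{K-thm} contains \cite[Thm.~2.6]{JS}.

Theorem~\ref{range-thm} for $m=1$ is \cite[Thm.~2.2]{JS}, with one correction
(which also applies to \cite[Cor.~2.7]{JS}). The hypothesis printed there is
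\begin{equation}\label{printed-eq}
  \sigma>\sum_{k\ge2}\Big(\frac{a_k}{\min(1,p_2,\dots,p_k,q)}-a_k\Big),
\end{equation}
with $q$ where $\sigma_1$ has $p_1$. But the proof in \cite[Sect.~4.5]{JS}
applies a convergence criterion in $F^{\sigma,a''}_{p'',p_1}$, whose sum
exponent is $p_1$, so the condition it needs is $\sigma>\sigma_1$.

If $p_1\ge\min(1,p_2,q)$, in particular if $p_1\ge1$, then \eqref{printed-eq}
implies $\sigma>\sigma_1$, and Theorem~\ref{range-thm} contains the statement
as printed. For every other triple $(p_1,p_2,q)$ the printed statement is
false already in the plane:

\begin{prop}\label{ex-prop}
Let $n=2$, $m=1$, $\vec a=(1,1)$ and $p_1<1$. If $\gamma_{0,1}$ is bounded
from $\fspq(\R^2)$ to $T^\sigma$, then $\sigma\ge\frac1{p_1}-1$.
\end{prop}

For example, when $\vec p=(\frac12,2)$ and $q=2$, condition
\eqref{printed-eq} reads $s>2$, whereas $s\ge3$ is necessary.
Theorem~\ref{range-thm} applies for $s>3$.

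\begin{rem}[related work]
As reported in \cite{JS}, norms like \eqref{X-eq} for $1<m<n$ go back to
Berkolaiko, for exponents in $]1,\infty[$. The theorems of \cite{JS} were
carried over to cylinders in \cite{JMS}; for weighted and vector-valued
versions see Lindemulder \cite{Lin} and Denk and Roodenburg \cite{DR}.

The general plan below is the customary one, cf.\ \cite[2.7.2]{Tri} and
\cite{FJS,JS}: one restricts each Littlewood--Paley block, and one extends by
a series $\sum\psi(2^{ja_m}x_m)v_j$. The test functions in
Section~\ref{nec-ssect} are essentially those of \cite[Sect.~4.1]{JS}. Other
borrowed ideas are credited where they are used.
\end{rem}

\section{Mixed norms and functions with compact spectrum}\label{tool-sect}

\subsection{Notation and preliminaries}\label{not-ssect}
The quasi-norm $\|f\|_{\vec p}\in[0,\infty]$ is formed by taking the
$L_{p_1}$-norm in $x_1$, then the $L_{p_2}$-norm in $x_2$, and so on. A norm
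over no variables is the absolute value. For $m\le i\le n$ we denote by
$\|\cdot\|_{Y_i}$ the result of the first $i$ of the $n$ operations in
\eqref{X-eq}. Thus
\[
  Y_m=\ell_{p_m}(L_{p'}),\qquad Y_i=L_{p_i}(\R;Y_{i-1}),\qquad Y_n=X.
\]

Monotone and dominated convergence hold for such iterated norms, and
$\|\cdot\|^\tau$ is countably subadditive if $\tau\in\,]0,1]$ exceeds none of
the exponents. If all exponents lie in $]1,\infty[$, the converse of
H\"older's inequality holds: the norm of $f\ge0$ is the supremum of $\int fg$
over the $g\ge0$ of norm $1$ for the conjugate exponents; cf.~\cite{BP}.

Let $t^{\vec a}\xi=(t^{a_1}\xi_1,\dots,t^{a_n}\xi_n)$. For $\xi\ne0$ let
$|\xi|_{\vec a}$ be the $t>0$ for which $t^{-\vec a}\xi$ is a unit vector, and
let $|0|_{\vec a}=0$. This function is even, continuous, and smooth for
$\xi\ne0$, and $|t^{\vec a}\xi|_{\vec a}=t|\xi|_{\vec a}$. As in \cite{JS}, we
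take a smooth $\chi\colon\R\to[0,1]$ with $\chi(t)=1$ for $t\le\frac{11}{10}$
and $\chi(t)=0$ for $t\ge\frac{13}{10}$, and put
\[
  \Phi_0(\xi)=\chi(|\xi|_{\vec a}),\qquad
  \Phi_j(\xi)=\chi(2^{-j}|\xi|_{\vec a})-\chi(2^{1-j}|\xi|_{\vec a})
  \quad(j\ge1).
\]
For $j\ge1$ one has $\frac{11}{20}2^j\le|\xi|_{\vec a}\le\frac{13}{10}2^j$ on
$\supp\Phi_j$, and
\begin{equation}\label{plateau-eq}
  \tfrac{13}{20}2^j<|\xi|_{\vec a}<\tfrac{11}{10}2^j
  \quad\Longrightarrow\quad
  \Phi_j(\xi)=1,\quad \Phi_i(\xi)=0\ \text{ for } i\ne j.
\end{equation}
The space $\fspq(\Rn)$ consists of the $u\in\cs'(\Rn)$ with
\[
  \|u\|_F:=\Big\|\Big(\sum_{j=0}^\infty
  |2^{js}\Phi_j(D)u|^q\Big)^{1/q}\Big\|_{\vec p}<\infty
\]
(a supremum is meant if $q=\infty$). For $B^{s,\vec a}_{\vec p,q}$ the
$\ell_q$-norm is taken last. The decomposition on $\Rnl$ that belongs to
$(a',a'')$ is $\varphi_j=\Phi_j|_{\xi_m=0}$.

For $j\in\Z$ let $Q_j$ be the box, in $\Rn$ or $\Rnl$, where
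$|\xi_k|\le2^{(j+1)a_k}$ for all $k$. For $j\ge0$ it contains $\supp\Phi_j$,
respectively $\supp\varphi_j$. We call $(v_j)_{j\ge0}$ in $\cs'(\Rnl)$
\emph{admissible} if the spectrum $\supp\hat v_j$ lies in $Q_j$ for all $j$.

By the Paley--Wiener--Schwartz theorem, a tempered distribution with spectrum
in a box is a smooth function with polynomially bounded derivatives, and
freezing some variables leaves a function with spectrum in the projected box.
In particular $((\Phi_j(D)u)[z])_j$ is admissible for every $z$.

We fix $\eta\in\cs(\R)$ with spectrum in $[-1,1]$, $\eta(0)=1$ and
$\int\eta\ne0$. For the weight $w$ in \eqref{w-eq}, summation of two geometric
series gives
\begin{equation}\label{sum-eq}
  \sup_{t\in\R}\ \sum_{j\in\Z}w(\lambda^jt)^\varepsilon<\infty
  \qquad(\lambda>1,\ \varepsilon>0).
\end{equation}

\subsection{A weighted Nikol$'$skij inequality}
We prove \eqref{w-eq} with a mixed norm in place of the absolute value. The
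first step is the classical one, cf.\ \cite[1.3]{Tri}.

\begin{lem}\label{w-lem}
Let $0<p,p_1,\dots,p_{k-1}<\infty$. Let $f\in\cs'(\R^k)$ have compact
spectrum, on which $|\xi_k|\le R$, and put
$F(t)=\|f(\cdot,t)\|_{(p_1,\dots,p_{k-1})}$. Then, with $c$ depending only on
the exponents,
\begin{equation}\label{wF-eq}
  F(z)^p\le cR\int_\R w(R(t-z))\,F(t)^p\,dt\qquad(z\in\R).
\end{equation}
\end{lem}

\begin{proof}
We may take $z=0$ and $R=1$. Let $\tau=\min(1,p_1,\dots,p_{k-1},p/3)$. For
fixed $x\in\R^{k-1}$ the Schwartz function $g(t)=f(x,t)\eta(t)$ has spectrum
in $[-2,2]$. By Fourier inversion,
$\|g\|_\infty\le\|g\|_1\le\|g\|_\infty^{1-\tau}\|g\|_\tau^\tau$, and therefore
\begin{equation}\label{g-eq}
  |f(x,0)|\le\|g\|_\infty\le\|g\|_1\le\|g\|_\tau .
\end{equation}
Raise this to the power $\tau$. Minkowski's inequality for the exponents
$p_i/\tau\ge1$, followed by H\"older's inequality with $\theta=\tau/p$, gives
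\[
  F(0)^\tau\le\int F^\tau|\eta|^\tau\,dt
  \le\Big(\int wF^p\,dt\Big)^{\theta}\,
  \big\||\eta|^\tau w^{-\theta}\big\|_{1/(1-\theta)} .
\]
The last factor is finite since $\theta/(1-\theta)\le\frac12$.
\end{proof}

As $w\le1$, the lemma implies $\|F\|_\infty\le cR^{1/p}\|F\|_p$, hence
$\|F\|_d\le cR^{1/p-1/d}\|F\|_p$ for $d\ge p$. Changing one exponent at a
time, we get Nikol$'$skij's inequality: if $f$ has spectrum in
$\prod[-R_k,R_k]$ and $0<b_k\le d_k<\infty$, then
\begin{equation}\label{Nik-eq}
  \|f\|_{\vec d}\le c\prod_kR_k^{1/b_k-1/d_k}\,\|f\|_{\vec b}.
\end{equation}

\subsection{Restriction and extension}
The next two estimates pass from $\fspq$ to admissible sequences and back.
They hold for all $s$.

\begin{prop}\label{res-prop}
For $u\in\fspq(\Rn)$ and $u_j=\Phi_j(D)u$,
\[
  \sup_{z\in\R}\|(2^{j\sigma}u_j[z])\|_X\le c\|u\|_F .
\]
Moreover, $\|(2^{j\sigma}u_j[z])_{j\ge J}\|_X\to0$ for $J\to\infty$, locally
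uniformly in $z$.
\end{prop}

\begin{proof}
Let $G=\sup_j2^{js}|u_j|$, so that $\|G\|_{\vec p}\le\|u\|_F$, and let
$R_j=2^{(j+1)a_m}$. With $x''$ frozen, Lemma~\ref{w-lem} gives
\[
  \|2^{j\sigma}u_j(\cdot,z,x'')\|_{p'}^{p_m}
  \le c\int w(R_j(t-z))\,\|G(\cdot,t,x'')\|_{p'}^{p_m}\,dt .
\]
Sum over $j\ge J$ and put $W_J(t)=\sum_{j\ge J}w(R_jt)$. Then
\[
  \|(2^{j\sigma}u_j[z])_{j\ge J}\|_X
  \le c\,\|W_J(x_m-z)^{1/p_m}G\|_{\vec p}.
\]
By \eqref{sum-eq} the $W_J$ are uniformly bounded, which proves the first
claim. Also $W_J(t)\le c/(R_J|t|)$. So by dominated convergence the right-hand
side tends to $0$ along any sequence $(J_i,z_i)$ for which $J_i\to\infty$ and
$z_i$ converges. This proves the second claim.
\end{proof}

The $m$th unit vector has $|e_m|_{\vec a}=1$, so we can fix $h\in\N$ such that
$\frac{13}{20}<|\xi|_{\vec a}<\frac{11}{10}$ on $e_m+Q_{-h}$.

\begin{prop}\label{ext-prop}
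Let $\psi\in\cs(\R)$ have spectrum in $2^{ha_m}+[-1,1]$. If $(v_j)$ is
admissible and the series
\begin{equation}\label{E-eq}
  u=\sum_{j=0}^\infty\psi(2^{ja_m}x_m)\,v_j(y)
\end{equation}
converges in $\cs'(\Rn)$, then $\|u\|_F\le c\|(2^{j\sigma}v_j)\|_X$.
\end{prop}

\begin{proof}
The $j$th term has spectrum in $2^{(j+h)\vec a}(e_m+Q_{-h})$. By
\eqref{plateau-eq} it therefore equals $\Phi_{j+h}(D)u$, while $\Phi_i(D)u=0$
for $i<h$.

Freeze $x''$, and put $b_j=2^{js}\|v_j(\cdot,x'')\|_{p'}$, $\lambda=2^{a_m}$
and $\tau=\min(1,q,p_1,\dots,p_n)$. At $x_m=t\ne0$, the $p_m$th power of the
$L_{p'}(\ell_q)$-norm of $(2^{is}\Phi_i(D)u)_i$ is at most
\[
  c\Big(\sum_j|\psi(\lambda^jt)|^\tau b_j^\tau\Big)^{p_m/\tau}
  \le c'\sup_j\rho(\lambda^jt)\,b_j^{p_m},
  \qquad \rho:=|\psi|^{p_m}w^{-1/2}.
\]
Here \eqref{sum-eq} was used with $\varepsilon=\tau/(2p_m)$. Since
$\rho\in L_1(\R)$, the integral over $t$ is at most
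$c\sum_j\lambda^{-j}b_j^{p_m}$. It remains to take the $p_m$th root and the
norm in $x''$.
\end{proof}

Unless otherwise stated we use $\psi(t)=\exp(\im2^{ha_m}t)\,\eta(t)$. Then
$\psi(0)=1$, so a finite sum \eqref{E-eq} has the trace $\sum v_j$.

\subsection{A convolution inequality}
For $k\ne m$ and $N\ge2$ let
\[
  \omega^N_{j,k}(t)=2^{ja_k}(1+2^{ja_k}|t|)^{-N}.
\]
For a sequence $f=(f_j)$ of measurable functions $f_j\ge0$ on $\Rnl$, let
$(A^N_kf)_j$ be the convolution of $f_j$ with $\omega^N_{j,k}$ in the variable
$x_k$.

Such kernels replace the maximal operator also in \cite{DHR}. The following
lemma is a known consequence of Bagby's inequality \cite{Bag}, but we prove it
from scratch. The proof alternates between Fubini's theorem and a change of
exponent, as in \cite{BCP}. The change of exponent uses partial norms as
weights, a device modelled on martingale arguments, cf.\ \cite{Gar}.

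\begin{lem}\label{conv-lem}
If $k\ne m$ and $p_1,\dots,p_k>1$, then $\|A^N_kf\|_X\le c\|f\|_X$ for all
sufficiently large $N$.
\end{lem}

\begin{proof}
It suffices to find one $N$. For $k<m$ Minkowski's inequality applies to each
$f_j$, so let $k>m$. We drop the index $k$ and put $\lambda=2^{a_k}$.

Let $Y$ be one of $Y_m,\dots,Y_{k-1}$, or one of the norms $Y_i^*$ with the
conjugate exponents. Call $(Y,p)$ \emph{good} if some $A^N$, acting in an
additional variable $t$, is bounded on $L_p(\R_t;Y)$. We claim:
\begin{equation}\label{claim-eq}
  \text{if $(Y,p)$ is good for one $p\in\,]1,\infty[$,
  it is good for all such $p$.}
\end{equation}
This suffices. Indeed, $(Y_m,p_m)$ is good by Fubini's theorem and Minkowski's
inequality, and by Fubini's theorem $(Y_i,p_i)$ is good if $(Y_{i-1},p_i)$ is.
So \eqref{claim-eq} shows inductively that $(Y_{k-1},p_k)$ is good. This is the
assertion with $x_{k+1},\dots,x_n$ frozen.

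The kernels are even, so by duality $(Y,p)$ is good if and only if the
conjugate pair $(Y^*,p^*)$ is. Hence it is enough to \emph{raise} $p$ in
\eqref{claim-eq}. By iteration we need only pass from $p$ to
$P=(1+\delta)p$, where $0<\delta\le\frac12$.

Let $A^N$ be bounded on $L_p(\R;Y)$. By monotone convergence we may assume
that $f$ is bounded and has bounded support in all variables, including $j$.
Put
\[
  g=A^{2N}f,\qquad H(t)=\|g(t)\|_Y,\qquad
  H_j(t)=\|(g_0(t),\dots,g_j(t),0,\dots)\|_Y .
\]
Then $H(t)=O((1+|t|)^{-2N})$, so $\|H\|_P<\infty$. For $i\le j$ we have
$\omega_i^{2N}(t-\cdot)\le(1+\lambda^j|t-z|)^{2N}\omega_i^{2N}(z-\cdot)$, and
consequently $H_j(t)\le(1+\lambda^j|t-z|)^{2N}H(z)$ for all $t,z$. Since
$2N\delta\le N$, it follows that
\[
  H_j(t)^\delta g_j(t)\le\int\omega_j^N(t-z)H(z)^\delta f_j(z)\,dz
  =\big(A^N(H^\delta f)\big)_j(t).
\]
For fixed $t$, the $j$ with $H_j(t)\le H(t)/2$ form an initial segment, and
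the corresponding part of $g(t)$ has norm at most $H(t)/2$. The remaining part
thus has norm at least $H(t)/2$. Therefore
\[
  (H/2)^{1+\delta}\le\|(H_j^\delta g_j)_j\|_Y\le\|A^N(H^\delta f)\|_Y .
\]
Taking $L_p$-norms, and using the hypothesis and H\"older's inequality, we get
\[
  \|H\|_P^{1+\delta}\le c\|H^\delta f\|_{L_p(\R;Y)}
  \le c\|H\|_P^\delta\,\|f\|_{L_P(\R;Y)} .
\]
So $A^{2N}$ is bounded on $L_P(\R;Y)$.
\end{proof}

\subsection{Convergence criteria}
It remains to sum admissible sequences, first in $L_{\vec r}$ and then in
$T^\sigma$. The last case of the next proof uses Hedberg's way of splitting a
sum \cite{Hed}; a related interpolation inequality underlies \cite{JS07}.

\begin{lem}\label{Lr-lem}
If condition {\rm(i)} of Theorem~\ref{exist-thm} holds and $(v_j)$ is
admissible, then
\[
  \Big\|\sum_j|v_j|\Big\|_{\vec r}\le c\|(2^{j\sigma}v_j)\|_X .
\]
\end{lem}

\begin{proof}
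By \eqref{Nik-eq}, $\|v_j\|_{\vec r}\le c2^{j\sigma_0}\|v_j\|_{(p',p'')}$.
This settles the case $\sigma>\sigma_0$, so let $\sigma=\sigma_0$.

Suppose $p_k\ge1$ for all $k>m$. Then $r''=p''$, and $p_m\le1$ by (i). For
frozen $x''$, \eqref{Nik-eq} gives
\[
  \Big\|\sum_j|v_j|\Big\|_{r'}\le c\sum_j\|2^{j\sigma}v_j\|_{p'}
  \le c\Big(\sum_j\|2^{j\sigma}v_j\|_{p'}^{p_m}\Big)^{1/p_m},
\]
and we take the norm in $x''$.

Otherwise let $k>m$ be the last index with $p:=p_k<1$, and put
$\lambda=2^{a_k}$. As $r_i=p_i$ for $i>k$, we may freeze $x_{k+1},\dots,x_n$.
At $x_k=t$, let $H(t)$ be the $Y_{k-1}$-norm of $(2^{j\sigma}v_j)$, and let
$F_j(t)$ be the norm of $v_j$ with the exponents $r_i$ in the variables $x_i$,
$i<k$, $i\ne m$. Since $r_k=1$, it suffices to show
$\int\sum_jF_j\,dt\le c\|H\|_p$, and we may assume $\|H\|_p=1$. By
\eqref{Nik-eq} and then Lemma~\ref{w-lem},
\[
  F_j(t)\le c\lambda^{j(1-1/p)}H(t),\qquad
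  F_j(t)\le c\lambda^{j/p}\|F_j\|_p\le c'\lambda^j .
\]
Use the first bound when $\lambda^j>H(t)^p$ and the second otherwise. The two
geometric series give $\sum_jF_j(t)\le cH(t)^p$, and $\int H^p\,dt=1$.
\end{proof}

The second criterion is of dyadic ball type. As in \cite{JS}, it uses
Marschall's idea \cite{Mar} of applying Nikol$'$skij's inequality to the
integrand of a convolution.

\begin{lem}\label{ball-lem}
Let $\sigma>\sigma_1$, and let $(v_j)$ be admissible with
$B:=\|(2^{j\sigma}v_j)\|_X<\infty$. Then $v=\sum v_j$ converges in
$L_{\vec r}$, and $\|v\|_{T^\sigma}\le cB$.
\end{lem}

\begin{proof}
The convergence follows from Lemma~\ref{Lr-lem}. Put $v_i=0$ for $i<0$. By the
spectral conditions there is an $l_0\ge0$, independent of $j$, such that
\begin{equation}\label{l-eq}
  \varphi_j(D)v=\sum_{l\ge-l_0}\varphi_j(D)v_{j+l}\quad\text{pointwise.}
\end{equation}
For $k\ne m$ choose $0<\tau_k<\min(1,p_1,\dots,p_k)$ so that
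$\kappa:=\sum_{k\ne m}(a_k/\tau_k-a_k)<\sigma$. Set
$S_kf=(A_k^N(f^{\tau_k}))^{1/\tau_k}$, with powers taken termwise, and
$S_mf=f$. Lemma~\ref{conv-lem}, applied with the exponents $\vec p/\tau_k$,
shows for large $N$ that $\|S_kf\|_X\le c\|f\|_X$ for all $k$.

The convolution kernels $\check\varphi_j$ of $\varphi_j(D)$ are Schwartz
functions, and for $j\ge1$ they are normalised dilates of $\check\varphi_1$.
Hence
$2^{j\kappa}|\check\varphi_j(y)|\le
c\prod_{k\ne m}\omega^N_{j,k}(y_k)^{1/\tau_k}$.
For $l\ge-l_0$ the function $\check\varphi_j(y-\cdot)v_{j+l}$ has spectrum in
$2Q_{j+l+l_0}$. With $f^l=(|v_{j+l}|)_{j\ge0}$, inequality \eqref{Nik-eq}
therefore gives
\begin{align*}
  |\varphi_j(D)v_{j+l}(y)|
  &\le\|\check\varphi_j(y-\cdot)v_{j+l}\|_1
  \le c2^{(j+l)\kappa}\|\check\varphi_j(y-\cdot)v_{j+l}\|_{\vec\tau}\\
  &\le c'2^{l\kappa}(S_n\cdots S_1f^l)_j(y).
\end{align*}
The $S_k$ commute with the factors $2^{j\sigma}$, so
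\[
  \|(2^{j\sigma}\varphi_j(D)v_{j+l})_j\|_X
  \le c2^{l\kappa}\|(2^{j\sigma}v_{j+l})_j\|_X\le c2^{l(\kappa-\sigma)}B .
\]
Since $\kappa<\sigma$ and a power of $\|\cdot\|_X$ is subadditive, these
bounds can be summed in \eqref{l-eq}.
\end{proof}

\section{Proofs}\label{prf-sect}

\subsection{The necessary conditions}\label{nec-ssect}
We show that (ii) implies (i) in Theorem~\ref{exist-thm}. The functions
\[
  g_j(y)=\prod_{k\ne m,\ p_k<1}2^{ja_k}\eta(2^{ja_k}x_k)
  \prod_{k\ne m,\ p_k\ge1}\eta(x_k)
\]
form an admissible sequence with $\|g_j\|_{(p',p'')}=c2^{-j\sigma_0}$. Since
$\int\eta\ne0$, they converge in $\cd'(\Rnl)$ to some $g\ne0$.

Suppose (i) fails. If $\sigma<\sigma_0$, let $U_J=\psi(2^{Ja_m}x_m)g_J$. Then
$\|U_J\|_F\le c2^{J(\sigma-\sigma_0)}$ by Proposition~\ref{ext-prop}.
Otherwise $\sigma=\sigma_0$, $p_m>1$ and $p_k\ge1$ for all $k>m$, and we let
$U_J=J^{-1}\sum_{j<J}\psi(2^{ja_m}x_m)g_j$. The factor of $g_j$ that depends
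on $x''$ is now the same for all $j$, so Proposition~\ref{ext-prop} gives
$\|U_J\|_F\le cJ^{1/p_m-1}$.

In both cases $U_J\to0$ in $\fspq$, while $\gamma_{0,m}U_J\to g\ne0$. Hence
(ii) fails.

\subsection{Proof of Theorem~\ref{K-thm}}\label{K-ssect}
We define
\begin{equation}\label{K-eq}
  Kv=\sum_{j=0}^\infty\psi(2^{ja_m}x_m)\,\varphi_j(D)v .
\end{equation}
Each derivative of $\varphi_j$ is bounded uniformly in $j$, and
$|\xi|\ge c2^{j\min a_k}$ on $\supp\varphi_j$ for $j\ge1$. So for every $N$
and every continuous seminorm $\pi$ on $\cs(\Rnl)$ there is another, $\pi'$,
such that
\begin{equation}\label{rapid-eq}
  \pi(\varphi_j(D)\phi)\le2^{-jN}\pi'(\phi)
  \qquad(j\ge0,\ \phi\in\cs(\Rnl)).
\end{equation}
Consequently $\phi\mapsto\sum_j\varphi_j(D)\int\psi(2^{ja_m}t)\phi[t]\,dt$ is
continuous from $\cs(\Rn)$ to $\cs(\Rnl)$. As the $\varphi_j$ are even, its
transpose is \eqref{K-eq}. So this series converges in $\cs'(\Rn)$, and $K$ is
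continuous.

By \eqref{rapid-eq} the series also converges in $\cs'(\Rnl)$, uniformly in
the parameter $x_m$. Thus $Kv\in\Cb(\R,\cs'(\Rnl))$ and
$(Kv)[0]=\sum\varphi_j(D)v=v$. The estimate $\|Kv\|_F\le c\|v\|_{T^\sigma}$ is
Proposition~\ref{ext-prop}.\qed

\subsection{Proof of Theorems~\ref{exist-thm} and \ref{range-thm}}
\label{suff-ssect}
Clearly (iii) implies (ii), so it remains to deduce (iii) from (i). Let
$u\in\fspq(\Rn)$ and $u_j=\Phi_j(D)u$. By Lemma~\ref{Lr-lem} and
Proposition~\ref{res-prop},
\begin{equation}\label{sup-eq}
  \sup_z\Big\|\sum_j|u_j[z]|\Big\|_{\vec r}\le c\|u\|_F,
\end{equation}
and $\sum u_j[z]$ converges in $L_{\vec r}$, locally uniformly in $z$.

Each term is continuous from $\R$ to $L_{\vec r}$. Indeed,
$u_j[z]=\int\beta(z-t)u_j[t]\,dt$ if $\beta\in\cs(\R)$ has $\hat\beta=1$ on a
large interval, so by \eqref{sup-eq}
\[
  \|u_j[z]-u_j[\zeta]\|_{\vec r}
  \le c\|\beta(z-\cdot)-\beta(\zeta-\cdot)\|_1\,\|u\|_F .
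\]
Hence the sum lies in $\Cb(\R,L_{\vec r})$, with norm at most $c\|u\|_F$. It
equals $u$, because $\sum u_j=u$ in $\cd'(\Rn)$. This proves
Theorem~\ref{exist-thm}.

In particular $\gamma_{0,m}u=\sum u_j[0]$. For $\sigma>\sigma_1$,
Lemma~\ref{ball-lem} and Proposition~\ref{res-prop} therefore give
$\|\gamma_{0,m}u\|_{T^\sigma}\le c\|u\|_F$. The trace is onto by
Theorem~\ref{K-thm}, which proves Theorem~\ref{range-thm}.\qed

\subsection{Proof of Corollary~\ref{high-cor}}
In the proof of Lemma~\ref{w-lem},
$\partial_t^\nu f(x,0)=(g/\eta)^{(\nu)}(0)$ is a fixed linear combination of
the $g^{(i)}(0)$, $i\le\nu$, and $|g^{(i)}(0)|\le2^i\|g\|_1$. By \eqref{g-eq}
the lemma thus remains true with $R^{-\nu}\partial_t^\nu f$ in place of $f$ on
the left of \eqref{wF-eq}. So Proposition~\ref{res-prop} holds for the
sequence $(2^{j(\sigma-\nu a_m)}\partial_m^\nu u_j[z])$, and
Section~\ref{suff-ssect} applies to $\partial_m^\nu u=\sum\partial_m^\nu u_j$,
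with $\sigma-\nu a_m$ in place of $\sigma$. This gives the boundedness.

Let $\psi_\nu$ be $\psi$ times the Taylor polynomial of order $M$ of
$t^\nu/(\nu!\,\psi(t))$ at $0$. Its spectrum lies in that of $\psi$, and
$\psi_\nu^{(i)}(0)=\delta_{i\nu}$ for $i,\nu\le M$. Consider
\[
  (v^0,\dots,v^M)\mapsto\sum_{\nu=0}^M\sum_{j=0}^\infty
  2^{-j\nu a_m}\psi_\nu(2^{ja_m}x_m)\,\varphi_j(D)v^\nu .
\]
This map is continuous and bounded by the arguments of Section~\ref{K-ssect}.
By \eqref{rapid-eq} the series may be differentiated termwise in $x_m$, with
convergence in $\Cb(\R,\cs'(\Rnl))$. So the map is a right-inverse.\qed

\subsection{Proof of Proposition~\ref{ex-prop}}
The example exploits that sparse bumps on widely separated scales behave
independently. This mechanism is due to Christ and Seeger \cite{CS}.

Take $\theta\in C_0^\infty(\,]-1,1[\,)$ with $\theta=1$ on
$[-\frac12,\frac12]$. For $R=2^l$, $l\ge1$, let
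\[
  P(t)=\sum_{\nu\in\Z}\theta(\nu/R)e^{\im\nu t}
  =R\sum_{k\in\Z}\hat\theta(R(2\pi k-t)),
\]
where the second equality is Poisson's formula. Since $p:=p_1<1$, it gives
$\int_0^{2\pi}|P|^p\,dt\le cR^{p-1}$.

Put $L=l+4$ and $I=\{L,2L,\dots,JL\}$. Let
$v_{j+l}(t)=2^{-j\sigma}\eta(t)P(2^jt)$ for $j\in I$, and let all other $v_i$
be $0$. This sequence is admissible. The sum $v=\sum v_i$ is $\eta$ times a
trigonometric polynomial. For a given $j\in I$, all terms of this polynomial
have frequencies of modulus at most $2^{j-4}$ or at least $2^{j+1}$, except
for $2^{-j\sigma}e^{\pm\im2^jt}$. Hence, by \eqref{plateau-eq},
\[
  2^{j\sigma}\varphi_j(D)v(t)=2\eta(t)\cos(2^jt)\qquad(j\in I).
\]
Now $v$ is the trace of \eqref{E-eq}. If the trace is bounded,
Proposition~\ref{ext-prop} thus yields, with $c$ independent of $R$ and $J$,
\[
  \Big\|\eta\,\Big(\frac1J\sum_{j\in I}|\cos(2^j\cdot)|^p\Big)^{1/p}\Big\|_{p_2}
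  \le cR^\sigma
  \Big\|\eta\,\Big(\frac1J\sum_{j\in I}|P(2^j\cdot)|^p\Big)^{1/p}\Big\|_{p_2}.
\]
By Borel's theorem on normal numbers, $(2^{\mu L}t)_{\mu\ge1}$ is
equidistributed modulo $2\pi$ for almost every $t$. So for $J\to\infty$ the
two averages converge, boundedly and almost everywhere, to the mean values of
$|\cos|^p$ and $|P|^p$. It follows that $1\le cR^{\sigma+1-1/p}$ for all $R$,
whence $\sigma\ge\frac1p-1$.\qed

\section{Final remarks}\label{final-sect}

The proofs describe the range whenever the trace exists. Under (i) it consists
precisely of the sums $\sum v_j$ of admissible sequences with
$\|(2^{j\sigma}v_j)\|_X<\infty$, so it does not depend on $q$. One inclusion
was seen in Section~\ref{suff-ssect}. For the other, \eqref{E-eq} converges in
$\Cb(\R,L_{\vec r})$ by Lemma~\ref{Lr-lem}, and Proposition~\ref{ext-prop}
applies. This extends to mixed norms the description by approximation spaces
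given by Farkas, Johnsen and Sickel \cite{FJS}.

Lemmas~\ref{conv-lem} and \ref{ball-lem} serve only to identify this range
with $T^\sigma$ for $\sigma>\sigma_1$. Proposition~\ref{ex-prop} shows that
$\sigma_1$ cannot be lowered when $n=2$, $m=1$, $\vec a=(1,1)$ and
$p_1<\min(1,p_2)$. We do not claim that it is optimal for every $\vec p$.

\end{document}
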